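\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb,mathrsfs}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}
\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{definition}[thm]{Definition}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{rem}[thm]{Remark}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prob}[thm]{Problem}
\numberwithin{equation}{section}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\G}{\mathbb{G}}
\newcommand{\bbP}{\mathbb{P}}
\newcommand{\sO}{\mathscr{O}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\dlog}{\operatorname{dlog}}
\newcommand{\CH}{\mathrm{CH}}
\newcommand{\Cor}{\mathrm{Cor}}
\newcommand{\ur}{\mathrm{ur}}
\newcommand{\ct}{\mathrm{ct}}
\newcommand{\tame}{\mathrm{tame}}

\begin{document}

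\title[Unramified cohomology and fields of bounded $p$-rank]{On the $p$-primary unramified cohomology and zero-cycles over fields of bounded $p$-rank}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Otabe proved that a smooth variety in characteristic $p>0$ with universally trivial $0$-th Suslin homology has trivial unramified curve-tame cohomology mod $p$. We show that, for a variety with a $0$-cycle of degree prime to $p$, the statement in weight $i$ only requires triviality modulo $p$ over fields of $p$-rank at most $i$. This bound is optimal. The conclusion holds modulo every power of $p$, and tameness is needed only along divisorial valuations. We also prove that, over a perfect field, the tame unramified classes defined over field extensions detect the $0$-th Suslin homology modulo $p$. This gives a cohomological criterion for its triviality over all perfect fields.
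\end{abstract}

\maketitle

\section{Introduction}

This paper is concerned with the following problem about the main theorem of \cite{Ota}.

\begin{prob}\label{prob}
Let $X$ be a smooth geometrically connected variety over a field $k$ of characteristic $p>0$. By \cite[Theorem 1.2]{Ota}, if $\deg\colon H_0^S(X_K)\to\Z$ is bijective for all finitely generated extensions $K/k$, then
\[
H^{i+1}(k,\Z/p\Z(i))\xrightarrow{\simeq}H^{i+1}_{\ct,\ur}(X/k,\Z/p\Z(i)).
\]
Which fields $K$ does this conclusion require, and how much of the hypothesis can be recovered from the conclusion?
\end{prob}

Here $H^S_0$ is the $0$-th Suslin homology. The group on the right consists of the unramified classes whose pull-backs to all curves over finitely generated extensions of $k$ are tame. Otabe also defines the \emph{na\"ive unramified tame cohomology} $H^{i+1}_{\tame,\ur}$, in which tameness is imposed only at the divisorial valuations of $k(X)/k$. His theorem does not cover this group, whose functoriality is left open in \cite{Ota}.

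Recall that the \emph{$p$-rank} of a field $K$ is $\dim_K\Omega^1_K$. It is at most $i$ if and only if $[K:K^p]\le p^i$. Our main result is as follows.

\begin{thm}(cf.\ \S\ref{sec:pairing})\label{thm:main}
Let $X$ be a smooth geometrically connected variety over a field $k$ of characteristic $p>0$, having a $0$-cycle of degree prime to $p$. Let $i\ge0$. Suppose that
\begin{equation}\label{eq:deg}
\deg\colon H^S_0(X_K)/p\to\Z/p\Z
\end{equation}
is injective for every extension $K/k$ such that $K$ has $p$-rank at most $i$. Then for every $n\ge1$,
\[
H^{i+1}(k,\Z/p^n\Z(i))\xrightarrow{\simeq}H^{i+1}_{\tame,\ur}(X/k,\Z/p^n\Z(i)).
\]
For every $p$ and every $i\ge1$, the statement becomes false if one only assumes injectivity for fields of $p$-rank at most $i-1$.
\end{thm}

Otabe's hypothesis implies both of our assumptions, and it is strictly stronger for every $i$ (Proposition \ref{prop:sharp}). The assumption on $0$-cycles is automatic if $k$ has $p$-rank at most $i$, for instance if $k$ is perfect (Remark \ref{rem:inj}). For proper varieties the tameness condition is vacuous, and we get the following.

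\begin{cor}\label{cor:proper}
Let $X$ be a proper smooth geometrically connected variety over $k$, having a $0$-cycle of degree prime to $p$. If $\deg\colon\CH_0(X_K)/p\to\Z/p\Z$ is injective for all $K\supset k$ of $p$-rank at most $i$, then $H^{i+1}(k,\Z/p^n\Z(i))\xrightarrow{\simeq}H^{i+1}_{\ur}(k(X)/k,\Z/p^n\Z(i))$ for all $n$.
\end{cor}

For fields of $p$-rank zero we obtain a necessary and sufficient condition. If $k$ is perfect and $q$ is a power of $p$, let $X^{(1/q)}\to X$ be the relative Frobenius morphism, so that $k(X^{(1/q)})=k(X)^{1/q}$.

\begin{thm}(cf.\ \S\ref{sec:converse})\label{thm:converse}
For a smooth geometrically connected variety $X$ over a perfect field $k$ of characteristic $p>0$, the following are equivalent.
\begin{enumerate}
\item[(a)] The map (\ref{eq:deg}) is bijective for every perfect field $K\supset k$.
\item[(b)] For every extension $L/k$ and every $i\ge0$, each class in the group $H^{i+1}_{\tame,\ur}(X_L/L,\Z/p\Z(i))$ becomes constant on $(X^{(1/q)})_L$ for some $q$.
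\end{enumerate}
In particular, (a) holds whenever the conclusion of Otabe's theorem holds for all $i$ over all extensions of $k$.
\end{thm}

The full converse would say that this last condition implies the bijectivity of (\ref{eq:deg}) for imperfect $K$ as well. We neither prove nor disprove that statement.

We compare these results with earlier work. For proper varieties, the triviality of the $p$-primary unramified cohomology under universal $\CH_0$-triviality is due to Auel--Bigazzi--B\"ohning--Graf von Bothmer \cite{ABBB} for $i=1$. In higher weights it is due to Otabe \cite{Ota}, Binda--R\"ulling--Saito \cite{BRS} and Kai--Otabe--Yamazaki \cite{KOY}. Over a perfect base field, Otabe--R\"ulling--Zhang \cite{ORZ} recently showed that the classes mod $p^n$ which are tame at all points with values in geometric henselian discrete valuation fields form the maximal homotopy invariant subsheaf with transfers. Combined with Kahn's theorem \cite{Kahn}, this extends Otabe's theorem to those classes. All these triviality results use the hypothesis over $k(X)$, whose $p$-rank is at least $\dim X$. The converse theorems of Merkurjev \cite{Mer} and Kahn \cite{Kahn} require all cycle modules as coefficients, whereas Theorem \ref{thm:converse} uses only $\Z/p\Z(i)$.

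The paper is organized as follows. In \S\ref{sec:leading}, we deduce from a lemma of Kato that the nonvanishing of a class in $H^{i+1}(K,\Z/p\Z(i))$ is expressed by the insolubility of one additive equation. In \S\ref{sec:additive}, we study such equations and prove that every nonzero class survives over a field of $p$-rank at most $i$ (Theorem \ref{thm:rank}). For $p=2$, this can be deduced from the work of Aravire--Baeza \cite{AB}. Our argument is modelled on Hoffmann's embedding of anisotropic forms into Pfister forms \cite{Hof} and on Vishik's use of generic members of linear systems \cite{Vis}.

In \S\ref{sec:tame}, we show that Otabe's two tame subgroups coincide (Theorem \ref{thm:tame}). The corresponding result for \'etale coverings is due to Kerz--Schmidt \cite{KS}. In \S\ref{sec:pairing}, we prove Theorem \ref{thm:main} by means of the pairing constructed in \cite{Ota}. In \S\ref{sec:converse}, we prove Theorem \ref{thm:converse}. There we adapt the classical recovery of a cycle from the conormal directions of its Chow form (cf.\ \cite[Chapter 4]{GKZ}). Resolution of singularities is not assumed anywhere.

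\section*{Notation}

All fields have characteristic $p>0$, and differential forms are absolute. A \emph{prime-to-$p$ extension} is a finite field extension of degree prime to $p$. A \emph{variety} is an integral separated scheme of finite type over a field. A discrete rank one valuation $v$ of a finitely generated extension $F/k$ is \emph{divisorial} if it is trivial on $k$ and $\mathrm{tr.deg}_k\,k(v)=\mathrm{tr.deg}_k\,F-1$. A class is \emph{constant} if it comes from the base field. For $t=(t_1,\dots,t_r)$, the symbol $t^I$ denotes a monomial with $I\in\{0,\dots,p-1\}^r$.

\section{Leading terms in the logarithmic Hodge--Witt cohomology}\label{sec:leading}

For a field or a regular local ring $A$ over $\F_p$, put
\[
H_n^{i+1,i}(A)=H^{i+1}(A,\Z/p^n\Z(i))=H^1_{\text{\'et}}(A,W_n\Omega^i_{\log}).
\]
We omit $n$ when $n=1$. We refer to \cite[\S2]{Ota} and \cite{Shi} for the basic properties of these groups. In particular, $H_n^{i+1,i}(A)$ injects into the corresponding group of the fraction field, and $H^{i+1,i}(A)$ is the cokernel of
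\[
\wp\colon\Omega^i_A\to\Omega^i_A/d\Omega_A^{i-1},\qquad
\wp(a\omega)=(a^p-a)\omega\quad\text{for }\omega=\dlog g_1\wedge\dots\wedge\dlog g_i.
\]
The class of $a\omega$ is written $[a,g_1,\dots,g_i\}$, and the product of a class $\alpha$ with $\dlog u$ is written $[\alpha,u\}$.

Let $K$ be a field. The Bloch--Gabber--Kato theorem \cite[\S2]{BK} identifies $K^{\rm M}_i(K)/p^n$ with $H^0(K,W_n\Omega^i_{\log})$. For $n=1$, this is the group of closed forms fixed by the Cartier operator. Since $\mathrm{cd}_p K\le1$, the theorem gives exact sequences
\begin{equation}\label{eq:devissage}
0\to H^{i+1,i}(K)\to H_n^{i+1,i}(K)\to H_{n-1}^{i+1,i}(K)\to0.
\end{equation}
If $u\notin K^p$, then $u$ is the norm of $u^{1/p}$. Hence the projection formula shows that
\begin{equation}\label{eq:survive}
[\alpha,u\}\ne0\quad\Longrightarrow\quad\alpha_{K(u^{1/p})}\ne0.
\end{equation}

Fix $p$-independent elements $t_1,\dots,t_r\in K$. For $\gamma\subset\{1,\dots,r\}$, put $\omega_\gamma=\bigwedge_{j\in\gamma}\dlog t_j$. We order subsets of the same cardinality lexicographically: $\delta<\gamma$ if the least element of their symmetric difference lies in $\delta$. Let $\Omega_{<\gamma}$ be the $K$-span of the $\omega_\delta$ with $\delta<\gamma$. For $I\ne0$, let $m(I)$ be the largest $j$ with $I_j\ne0$, and put
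\[
V_\gamma(K)=\bigoplus_{I\ne0,\ m(I)\in\gamma}K^pt^I.
\]

\begin{prop}\label{prop:leading}
Let $\alpha\in H^{i+1,i}(K)$ be represented by a form in $a\omega_\gamma+\Omega_{<\gamma}$.
\begin{enumerate}
\item If $a\in\wp(K)+V_\gamma(K)$, then $\alpha$ is represented by a form in $\Omega_{<\gamma}$.
\item If $a\notin\wp(K)+V_\gamma(K)$, then $\alpha\ne0$.
\end{enumerate}
\end{prop}

The proof rests on the following two lemmas, in which $t_1,\dots,t_r$ is assumed to be a $p$-basis of $K$.

\begin{lem}\label{lem:exact}
We have $a\omega_\gamma\in\Omega_{<\gamma}+d\Omega_K^{i-1}$ if and only if $a\in V_\gamma(K)$.
\end{lem}

\begin{proof}
The de Rham complex is the direct sum over $I$ of the subcomplexes $\bigoplus_\delta K^pt^I\omega_\delta$. On the $I$-th one, $d$ is multiplication by $\sum_jI_j\dlog t_j$. It is zero for $I=0$. For $I\ne0$, the exact forms have the $K^p$-basis $d(t^I\omega_\delta)$ with $m=m(I)\notin\delta$, and
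\begin{equation}\label{eq:exact}
d(t^I\omega_\delta)\in\pm I_mt^I\omega_{\delta\cup\{m\}}+\Omega_{<\delta\cup\{m\}}.
\end{equation}
These leading indices are distinct, and they are exactly the sets containing $m$.
\end{proof}

\begin{lem}(Kato's lemma, \cite[\S1]{Kato}; see also \cite[\S9.6]{GS})\label{lem:Kato}
Let $i\ge1$. If $(x^p-x)\omega_\gamma\in\Omega_{<\gamma}+d\Omega_K^{i-1}$, then over some prime-to-$p$ extension of $K$, the form $x\omega_\gamma$ is congruent modulo $\Omega_{<\gamma}$ to a form $\dlog g_1\wedge\dots\wedge\dlog g_i$.
\end{lem}

\begin{proof}[Proof of Proposition \ref{prop:leading}]
Assertion (1) follows from (\ref{eq:exact}). For (2), suppose that $\alpha=0$. We may replace $K$ by a subfield finitely generated over $\F_p$, and complete $t_1,\dots,t_r$ to a $p$-basis by adding elements at the end. The given form is then congruent to $\wp(\eta)$ modulo exact forms, for some $\eta=\sum x_\delta\omega_\delta$.

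Suppose that the largest $\delta$ with $x_\delta\ne0$ exceeds $\gamma$. Then Lemma \ref{lem:Kato} applies to $x_\delta\omega_\delta$. After a prime-to-$p$ extension, we can lower $\delta$ by subtracting a logarithmic form from $\eta$, which does not change $\wp(\eta)$. After finitely many steps, $x_\delta=0$ for all $\delta>\gamma$. Lemma \ref{lem:exact} then gives $a\in\wp(K')+V_\gamma(K')$ for a prime-to-$p$ extension $K'/K$. The $K$-linear retraction $[K':K]^{-1}\mathrm{Tr}_{K'/K}$ commutes with $p$-th powers, so $a\in\wp(K)+V_\gamma(K)$.
\end{proof}

\section{Additive equations and the reduction of the $p$-rank}\label{sec:additive}

\begin{thm}\label{thm:rank}
Let $K$ be a field and $0\ne\alpha\in H^{i+1,i}(K)$. Then $\alpha$ remains nonzero over some extension field of $K$ of $p$-rank at most $i$.
\end{thm}

We first prove two lemmas on equations.

\begin{definition}
An \emph{additive equation} over $K$ is an equation $P(X)=c$, where $c\in K$ and $P=\sum_lc_lX_l^p+\lambda(X)$ with $\lambda$ a linear form. We call $\sum_lc_lX_l^p$ its \emph{principal part}. A finite system of additive equations is \emph{reduced} if the principal parts have no nontrivial common zero in $K$.
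\end{definition}

A system is reduced exactly when the columns of coefficients of its principal parts are linearly independent over $K^p$. So it stays reduced over separable extensions. By the trace argument used above, a system with no solution in $K$ has none in any prime-to-$p$ extension.

\begin{lem}\label{lem:pencil}
Let $P_j(X)=c_j$ $(1\le j\le m)$ be a reduced system with no solution in $K$, where $m\ge2$. Let $u$ be an indeterminate. Then the system
\[
P_1(X)+uP_2(X)=c_1+uc_2,\qquad P_j(X)=c_j\quad(3\le j\le m)
\]
has no solution in $K(u)$.
\end{lem}

\begin{proof}
Let $\xi=(\xi_l)$ be a solution and put $y_j=P_j(\xi)-c_j$. Then $y_1=-uy_2$, and $y_j=0$ for $j\ge3$. Let $v$ be a place of $K(u)/K$ of degree prime to $p$. Over its residue field, the original system is reduced and has no solution. Hence $\min_jv(y_j)$ equals $p\min_lv(\xi_l)$ if some $\xi_l$ has a pole at $v$, and equals $0$ otherwise.

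It follows that $y_2\ne0$, that $v(y_2)\equiv0\pmod p$ for all such $v\ne\infty$, and that $v_\infty(y_2)\equiv1\pmod p$. Thus the divisor of $y_2$ has degree $1$ modulo $p$, which is absurd.
\end{proof}

\begin{lem}\label{lem:normal}
Let $t=(t_1,\dots,t_e)$ be $p$-independent in $K$, and let $P=\sum_It^IY_I^p-\sum_I\lambda_IY_I$ with $\lambda_I\in K$ not all zero. Put $w=\sum_I\lambda_I^pt^{-I}$, and let $L=K(\mu)$ with $\mu^{p-1}w=1$. Then $\mu\in L^p(t)$, and there is an invertible $L$-linear change of variables $Y\mapsto Y'$ such that
\[
\mu P=\sum_It^I(Y'_I)^p-Y'_0.
\]
\end{lem}

\begin{proof}
We have $\mu=\mu^pw\in L^p(t)$. Identify a vector $(Y_I)$ over $L$ with the element $y=\sum t^IY_I^p$ of $L^p(t)$, and put $c(y)=Y_0$. Then $P=y-c(wy)$. The substitution $y'=\mu y$ is $L$-linear and invertible in the coordinates $Y_I$. Moreover, $c(y')=c(\mu^pwy)=\mu c(wy)$. So the principal parts and the linear parts of the two sides agree.
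\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:rank}]
Let $t_1,\dots,t_{i+1}\in K$ be $p$-independent. We claim that there are an extension $L/K$ and an element $u\in L^p(t_1,\dots,t_{i+1})^\times$ with $[\alpha_L,u\}\ne0$.

Extend the family to $p$-independent elements $t_1,\dots,t_r$ such that $\alpha$ is represented by a $K$-linear combination of the $\omega_\delta$. By Proposition \ref{prop:leading}(1), we can choose a representative $\omega\in a\omega_\gamma+\Omega_{<\gamma}$ with $a\notin\wp(K)+V_\gamma(K)$. Let $e\le i+1$ be the least positive integer not in $\gamma$, and put $\gamma'=\gamma\cup\{e\}$. Let $t^I$ run over the monomials in $t_1,\dots,t_e$, and let $t^J$ run over the monomials in $t_1,\dots,t_r$ with $e<m(J)\in\gamma$. The system
\[
\sum_It^IY_I^p-Y_0+\sum_Jt^JZ_J^p=a,\qquad Y_I=0\quad(I_e\ne0)
\]
is reduced and has no solution in $K$. We apply Lemma \ref{lem:pencil} repeatedly; the system stays reduced because the first principal part does not change. We find that the equation
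\[
\sum_It^IY_I^p-Y_0-\sum_{I_e\ne0}u_IY_I+\sum_Jt^JZ_J^p=a
\]
has no solution over the rational function field $K((u_I)_I)$.

Apply Lemma \ref{lem:normal} over this field, with $w=1+\sum_{I_e\ne0}u_I^pt^{-I}$. We obtain a prime-to-$p$ extension $L$ and an element $\mu=\mu^pw$ of $E=L^p(t_1,\dots,t_e)$. The $L^p$-span of the $t^J$ is stable under multiplication by $E$. Multiplying the equation by $\mu$, we therefore get
\begin{equation}\label{eq:mua}
\mu a\notin\wp(L)+V_{\gamma'}(L).
\end{equation}

Consider the derivation $D=t_e\,\partial/\partial t_e$ of $E$ over $L^p(t_1,\dots,t_{e-1})$. We have $D^p=D$, and the shape of $w$ gives $D^{p-1}(\mu)=\mu-\mu^p$. By Jacobson's formula,
\[
(D-\mu)^p=D^p-\mu^p-D^{p-1}(\mu)=D-\mu
\]
as operators on $E$. So $D-\mu$ has an eigenvector with eigenvalue in $\F_p$. Multiplying it by a power of $t_e$, we obtain $u\in E^\times$ with $Du=\mu u$.

Every $\delta\le\gamma$ contains $1,\dots,e-1$, so $\omega_\delta\wedge\dlog u=\mu\,\omega_\delta\wedge\dlog t_e$. Hence $\omega\wedge\dlog u\in\pm\mu a\,\omega_{\gamma'}+\Omega_{<\gamma'}$. The claim now follows from (\ref{eq:mua}) and Proposition \ref{prop:leading}(2).

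By (\ref{eq:survive}), $\alpha$ is nonzero over $L(u^{1/p})$. Over this field $t_1,\dots,t_{i+1}$ are $p$-dependent, since $du$ is a nontrivial linear combination of their differentials. Dependence persists in further extensions, and $H^{i+1,i}$ commutes with filtered unions. By transfinite induction, we obtain an extension $K_1/K$ over which $\alpha\ne0$ and any $i+1$ elements of $K$ are $p$-dependent. Repeating the construction gives a tower $K\subset K_1\subset K_2\subset\cdots$, whose union has the required properties.
\end{proof}

The same two lemmas show that cohomology detects the insolubility of any additive system. This will be used in \S\ref{sec:converse}.

\begin{prop}\label{prop:detect}
Let $K$ be a field with a finite $p$-basis, and let $P_j(X)=c_j$ be a finite system of additive equations with no solution in $K$. Then there are an extension $L/K$, elements $\mu_j\in L$, and a $p$-independent family $t_1,\dots,t_e\in L$ containing the given $p$-basis, such that:
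\begin{enumerate}
\item $[\sum_j\mu_jP_j(\xi),t_1,\dots,t_e\}=0$ in $H^{e+1,e}(L')$ for every extension $L'/L$ and every vector $\xi$ over $L'$;
\item $[\sum_j\mu_jc_j,t_1,\dots,t_e\}\ne0$ in $H^{e+1,e}(L)$.
\end{enumerate}
\end{prop}

\begin{proof}
If the system is not reduced, then after a linear change of variables some variable is absent from all principal parts. If it does not occur at all, we drop it. Otherwise we use one equation to eliminate it from the others, and discard that equation. The new system has fewer variables and still has no solution.

We alternate this procedure with Lemma \ref{lem:pencil}. Over a finitely generated purely transcendental extension $K_1/K$, we reach a single reduced equation
\[
\sum_{l\le m}d_lX_l^p+\lambda(X)=c
\]
with no solution. It is a linear combination of the original equations, and its variables are linear forms in the original ones.

Extend the given $p$-basis to a $p$-basis $t_1,\dots,t_e$ of $K_1$, and extend $d_1,\dots,d_m$ to a basis $d_1,\dots,d_{p^e}$ of $K_1$ over $K_1^p$. Apply Lemma \ref{lem:pencil} repeatedly to the reduced system
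\[
\sum_{l\le p^e}d_lX_l^p+\lambda(X)=c,\qquad X_l=0\quad(l>m).
\]
We get an equation $\widetilde P(X)=c$ with no solution over a purely transcendental extension of $K_1$. Setting $X_l=0$ for $l>m$ gives back the previous equation. The linear part of $\widetilde P$ is nonzero, because its principal part represents $c\in K_1$.

A linear change of variables turns this principal part into $\sum t^IY_I^p$. By Lemma \ref{lem:normal}, over a prime-to-$p$ extension $L$ we have $\mu\widetilde P=\sum t^I(Y'_I)^p-Y_0'$. Choose the $\mu_j$ so that the corresponding linear combination of the original equations is $\mu$ times our single equation. Then (1) follows from (\ref{eq:exact}) and the definition of $\wp$. Since $\mu c\notin\wp(L)+V_{\{1,\dots,e\}}(L)$, Proposition \ref{prop:leading}(2) gives (2).
\end{proof}

\section{Comparison of the tame subgroups}\label{sec:tame}

A class in $H_n^{i+1,i}(F)$ is \emph{tame} at a discrete valuation $v$ of $F$ if it vanishes over the maximal unramified extension of the completion $F_v$.

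\begin{definition}(cf.\ \cite[\S4]{Ota})
Let $X$ be a regular variety over $k$. A class in $H_n^{i+1,i}(k(X))$ is \emph{unramified} on $X$ if it comes from $\sO_{X,x}$ for every point $x$ of codimension one. We write
\[
H^{i+1}_{\tame,\ur}(X/k,\Z/p^n\Z(i))
\]
for the group of unramified classes which are tame at all divisorial valuations of $k(X)/k$. For $n=1$, we abbreviate it to $H^{i+1,i}_{\tame,\ur}(X/k)$.

An unramified class mod $p$ belongs to $H^{i+1,i}_{\ct,\ur}(X/k)$ if, for every finitely generated $K/k$ and every $k$-morphism $C\to X$ from a normal $K$-curve, its pull-back is tame at all places of $K(C)/K$.
\end{definition}

By purity \cite[Corollary 2.3]{Ota}, an unramified class $\alpha$ comes from a unique class over every local ring of $X$. So pull-backs are defined, and $\alpha$ has a value $\alpha(x)$ at every point $x\in X$.

\begin{thm}\label{thm:tame}
For every regular variety $X$ over any field $k$, we have $H^{i+1,i}_{\tame,\ur}(X/k)=H^{i+1,i}_{\ct,\ur}(X/k)$.
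\end{thm}

We use the ramification filtration of Izhboldin and Totaro \cite[Theorem 4.3]{Tot}. Let $v$ be a discrete valuation of $F$, with uniformizer $\pi$ and residue field $\kappa$. Let $U_j\subset H^{i+1,i}(F)$ be generated by the classes $[f,g_1,\dots,g_i\}$ with $v(f)\ge-j$. Then $U_0$ is the group of tame classes, and for $j>0$,
\begin{equation}\label{eq:graded}
U_j/U_{j-1}\simeq
\begin{cases}
\Omega^i_\kappa&\text{if }p\nmid j,\\
\Omega^i_\kappa/Z^i_\kappa\oplus\Omega_\kappa^{i-1}/Z_\kappa^{i-1}&\text{if }p\mid j.
\end{cases}
\end{equation}
Here $Z_\kappa^\bullet$ denotes the closed forms. On the first summand, the isomorphism is given by lifting a form and multiplying it by $\pi^{-j}$. On the second, one multiplies by $\pi^{-j}\dlog\pi$.

\begin{lem}\label{lem:specialize}
Let $v$ be a divisorial valuation of $F/k$, and let $\alpha\in H^{i+1,i}(\sO_v)$ be tame at all divisorial valuations of $F/k$. Then its reduction $\bar\alpha$ is tame at all divisorial valuations $w$ of $k(v)/k$.
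\end{lem}

\begin{proof}
Let $\sO\subset\sO_v$ be the inverse image of $\sO_w$. It is a valuation ring. Let $\pi\in\sO$ lift a uniformizer of $w$. We first show that every finite subset of $\sO$ lies in a two-dimensional regular local ring $A$ with the following properties: $A$ is essentially of finite type over $k$ and dominated by $\sO$, it has fraction field $F$ and residue field $k(w)$, and $\pi\notin\fm_A^2$.

Choose a local ring $A_0\ni\pi$, essentially of finite type over $k$ and dominated by $\sO$, such that $(A_0)_\fp=\sO_v$ and $A_0/\fp=\sO_w$ for $\fp=A_0\cap\fm_v$. Let $y_1,\dots,y_m$ generate $\fp$, numbered so that $y_1$ divides the others in $\sO$. Let $A_N$ be the localization of $A_0[y_1/\pi^N,\dots,y_m/\pi^N]$ dominated by $\sO$. Its quotient by the elements $y_l/\pi^N$ is $\sO_w$.

Any $s\in A_0\setminus\fp$ is congruent modulo $\fp$ to $\pi^e$ times a unit, for some $e$. So $s/\pi^e$ is a unit of $A_N$ for $N>e$. Hence the increasing union of the $A_N$ contains $\fm_v$, and therefore equals $\sO$. For large $N$, the ring $A_N$ contains the given finite set and all $y_l/y_1$. Its maximal ideal is then generated by $\pi$ and $y_1/\pi^N$, and its dimension is at least two. We take $A=A_N$.

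Now suppose that $\bar\alpha\in U_j\setminus U_{j-1}$ for the filtration of $w$, with $j>0$. Write $\bar\alpha$ as a sum of symbols representing its nonzero image in (\ref{eq:graded}), plus a sum of generators of $U_{j-1}$. Lift all these symbols to $\sO_v$, using $\pi$ as the lift of the uniformizer. The map $\Omega^\bullet_{\sO_v}\to\Omega^\bullet_{k(v)}$ is surjective, with kernel $\fm_v\Omega^\bullet+d(\fm_v\Omega^{\bullet-1})$. Thus $\alpha$ differs from the sum of the lifts by a sum of symbols $[h,g_1,\dots,g_i\}$ with $h\in\fm_v\subset\sO$.

Choose $A$ to contain the finitely many elements of $\sO$ occurring in this expression. The $\fm_A$-adic order is a divisorial valuation $v'$ of $F/k$, with uniformizer $\pi$ and residue field a rational function field $k(w)(T)$. For $v'$, the class $\alpha$ lies in $U_j$. Its image in (\ref{eq:graded}) is obtained from that of $\bar\alpha$ by the extension $k(w)\subset k(w)(T)$. This image is nonzero, since $\Omega^\bullet_{k(w)}\to\Omega^\bullet_{k(w)(T)}$ is injective. So $\alpha$ is not tame at $v'$, a contradiction.
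\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:tame}]
Let $\alpha\in H^{i+1,i}_{\tame,\ur}(X/k)$, and let $C\to X$ be as in the definition. Let $x$ be the image of the generic point of $C$. Apply Lemma \ref{lem:specialize} successively to the quotients of $\sO_{X,x}$ by the members of a regular system of parameters. It shows that $\alpha(x)$ is tame at all divisorial valuations of $k(x)/k$. By \cite[Lemma 4.6]{Ota}, its image over $K(C)$ is tame at all divisorial valuations of $K(C)/k$. These include the places of $K(C)/K$.

Conversely, let $v$ be a divisorial valuation of $k(X)/k$. Lifts of a transcendence basis of $k(v)/k$ generate a field $K\subset\sO_v$. Then $k(X)$ is the function field of a normal $K$-curve mapping to $X$, and $v$ is a place of $k(X)/K$. So every class in $H^{i+1,i}_{\ct,\ur}(X/k)$ is tame at $v$.
\end{proof}

\section{The Suslin homology over fields of bounded $p$-rank}\label{sec:pairing}

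From now on, $X$ is smooth and geometrically connected over $k$. By Theorem \ref{thm:tame} and \cite[Proposition 4.11, Theorem 5.2]{Ota}, the formula $\langle x,\alpha\rangle=\Cor_{k(x)/k}\,\alpha(x)$ defines a pairing
\[
H^S_0(X)/p\times H^{i+1,i}_{\tame,\ur}(X/k)\to H^{i+1,i}(k).
\]
On $0$-cycles whose points have separable residue fields, it commutes with finitely generated extensions of $k$.

\begin{rem}\label{rem:inj}
If (\ref{eq:deg}) is injective for a field $K$, then it is bijective. Indeed, a $0$-cycle of least positive degree is not divisible by $p$ in $H_0^S(X_K)$, so its degree must be prime to $p$.
\end{rem}

If $X$ has a $0$-cycle of degree prime to $p$, then by \cite[Theorem 9.2]{GLL} it has a $0$-cycle $z_0$ of degree $1$ modulo $p$ whose points have separable residue fields. For $K\supset k(X)$, let $\eta\in X(K)$ be the generic point. Suppose that $K$ is finitely generated over $k$. Pairing with $\alpha\in H^{i+1,i}_{\tame,\ur}(X/k)$ gives
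\begin{equation}\label{eq:generic}
\eta=(z_0)_K\text{ in }H_0^S(X_K)/p\quad\Longrightarrow\quad\alpha_K=\langle z_0,\alpha\rangle_K\text{ in }H^{i+1,i}(K).
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $n=1$. The map $\langle z_0,-\rangle$ is a left inverse of the map in the theorem, so the latter is injective. Let $\alpha\in H^{i+1,i}_{\tame,\ur}(X/k)$, and suppose that $\beta=\alpha-\langle z_0,\alpha\rangle_{k(X)}$ is nonzero. By Theorem \ref{thm:rank}, $\beta_K\ne0$ for some field $K\supset k(X)$ of $p$-rank at most $i$. By hypothesis, $\eta=(z_0)_K$ in $H_0^S(X_K)/p$. This equality already holds over a subfield $K_0\subset K$ finitely generated over $k(X)$. Then (\ref{eq:generic}) gives $\beta_{K_0}=0$, a contradiction.

For general $n$, write $T_n=H^{i+1}_{\tame,\ur}(X/k,\Z/p^n\Z(i))$. We claim that (\ref{eq:devissage}) induces an exact sequence $0\to T_1\to T_n\to T_{n-1}$. Let $\alpha\in H^{i+1,i}(k(X))$ have image in $T_n$. It is tame, by the injectivity in (\ref{eq:devissage}) for the maximal unramified extensions of the completions. For $A=\sO_{X,x}$, the sequence
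\[
H^{i+1,i}(A)\to H_n^{i+1,i}(A)\to H_{n-1}^{i+1,i}(A)
\]
is exact, and its terms inject into those for $k(X)$. So $\alpha$ is unramified, which proves the claim. Comparing with (\ref{eq:devissage}) for $k$, we conclude by induction on $n$.

The last assertion of the theorem is contained in the next proposition.
\end{proof}

Corollary \ref{cor:proper} follows, since for proper smooth $X$ we have $H_0^S=\CH_0$, and a class unramified on $X$ is unramified at all divisorial valuations \cite[Proposition 3.9]{Ota}.

\begin{prop}\label{prop:sharp}
For every $r\ge1$, there is a smooth geometrically connected variety $X$ over $\F_p$ with a rational point, such that (\ref{eq:deg}) is bijective for all $K$ of $p$-rank less than $r$, but $H^{r+1,r}_{\tame,\ur}(X/\F_p)$ contains a nonconstant class.
\end{prop}

\begin{proof}
For $r=1$, take $X=\G_m$ with coordinate $x_1$. For $r\ge2$, define $X\subset\A^{2r}$ by
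\[
x_j-1=y_jx_{j+1}\qquad(j\in\Z/r\Z).
\]
If $x_{j+1}=0$, then $x_j=1$. It follows from the Jacobian criterion that $X$ is smooth of dimension $r$. The locus where exactly $s$ of the $x_j$ vanish is empty or has dimension $r-s$. So $X$ contains the torus $T=\G_m^r$ as a dense open subset.

The map $H_0^S(T_K)\to H_0^S(X_K)$ is surjective. Indeed, the cokernel of the corresponding map of homotopy invariant Nisnevich sheaves with transfers is generated by a section over $X$ which vanishes on $T$. It is therefore zero by \cite[Theorem 11.3]{MVW}. By \cite[Theorem 5.1]{MVW}, the subtori $\G_m^S\subset T$ give a decomposition
\[
H_0^S(T_K)=\bigoplus_{S\subset\Z/r\Z}K^{\rm M}_{|S|}(K).
\]
If $S$ is proper and nonempty, choose $j\notin S$ with $j+1\in S$. On $\G_m^S$ we have $y_j=0$, so $\G_m^S\to X$ extends to $\G_m^{S\setminus\{j+1\}}\times\A^1$. By homotopy invariance, the summand indexed by $S$ maps to zero. Thus the degree zero part of $H_0^S(X_K)$ is a quotient of $K^{\rm M}_r(K)$. If $K$ has $p$-rank less than $r$, then $K^{\rm M}_r(K)/p\subset\Omega^r_K=0$.

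The class $[1,x_1,\dots,x_r\}$ lies in $U_0$ for every divisorial valuation. Its residue along $x_{j+1}=0$ vanishes, because $x_j=1$ there. So it is unramified on $X$, by the residue sequence in \cite[\S4]{Ota}. Its iterated residue at the origin of $\A^r\supset T$ is $\pm1\in H^{1,0}(\F_p)=\F_p$. Hence it is not constant.
\end{proof}

\section{A converse over perfect fields}\label{sec:converse}

In this section $k$ is perfect. Theorem \ref{thm:converse} will follow from the next result.

\begin{thm}\label{thm:detect}
Let $z\in H_0^S(X)$ be not divisible by $p$. Then there are an extension $L/k$, an integer $i$ and a class $\alpha\in H^{i+1,i}_{\tame,\ur}(X_L/L)$ with $\langle z_L,\alpha\rangle\ne0$.
\end{thm}

Two propositions prepare the proof. The first replaces $X$ by a projective variety, which may be singular. For the birational invariance of Suslin homology mod $p$ under resolution of singularities, compare \cite{Gei}.

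\begin{prop}\label{prop:model}
There is a projective variety $V$ over $k$, with $k(V)\subset k(X)^p$ and $k(X)/k(V)$ purely inseparable, having the following property. For every sufficiently small dense open $U\subset X$, every class in $H_0^S(X)$ is represented by a $0$-cycle on $U$, and a $0$-cycle on $U$ which vanishes in $\CH_0(V)/p$ vanishes in $H_0^S(X)/p$.
\end{prop}

\begin{proof}
Let $F$ be the perfect closure of $k(X)$. By a \emph{chart} we mean a $k$-variety $Y$ with an embedding $k(Y)\subset F$ such that $F/k(Y)$ is purely inseparable. Morphisms of charts are required to respect the embeddings.

We first show that a morphism of smooth charts induces an isomorphism on $H^S_0/p$. For a dense open immersion of smooth varieties, we may assume by stratification that the complement $Z$ is smooth of pure codimension $c\ge1$. The Gysin triangle \cite[Theorem 15.15]{MVW} shows that the map on $H_0^S$ is surjective. It also shows that the kernel is zero if $c\ge2$, and is a quotient of $H_0^S(Z\times\G_m)/H_0^S(Z)$ if $c=1$. The latter group is generated by the images of the groups $E^\times$, for points $\Spec E\to Z$ with $E/k$ finite. It is therefore $p$-divisible.

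A general morphism of smooth charts is finite and radicial on suitable open subsets. Such a morphism is invertible up to powers of the relative Frobenius. The relative Frobenius induces an isomorphism on $H_0^S$, because $k$ is perfect. So the groups $H_0^S(Y)/p$ of all smooth charts are identified with one group $A$.

Temkin's inseparable local uniformization \cite[Theorem 1.3.2]{Tem} gives the following. A valuation of $F/k$ which has a center on each of finitely many affine charts has a center on a smooth affine chart mapping to all of them. By the quasi-compactness of Riemann--Zariski spaces, we can choose smooth affine charts $Y_1,\dots,Y_m$ such that every valuation has a center on one of them. For each pair $(j,l)$, we can also choose finitely many smooth affine charts mapping to $Y_j$ and $Y_l$, such that every valuation with centers on $Y_j$ and $Y_l$ has a center on one of these.

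Choose a projective chart $W$ mapping to projective closures of all the charts $Y$ just selected. Let $W_Y\subset W$ be the inverse image of $Y$. Every point of $W$ is the center of a valuation. So the $W_{Y_j}$ cover $W$, and $W_{Y_j}\cap W_{Y_l}$ is covered by sets $W_Y$ with $Y$ mapping to $Y_j$ and $Y_l$. Consequently the push-forward maps $Z_0(W_{Y_j})\to A$ glue to a homomorphism $Z_0(W)\to A$.

This homomorphism factors through $\CH_0(W)$. To see this, let $C\to W$ be a morphism from a smooth projective curve, and let $C_j$ be the inverse image of $W_{Y_j}$. If $C_j$ is nonempty, the map $Z_0(C_j)\to A$ factors through $H_0^S(C_j)/p=\CH_0(C)/p$. The resulting maps $\CH_0(C)/p\to A$ agree, because $\CH_0(C)$ is generated by the points of any dense open subset. So principal divisors on $C$ map to zero.

Finally, let $V=W^{(q)}$, where $q$ is so large that $k(W)^q\subset k(X)^p$. The relative Frobenius identifies $\CH_0(W)$ with $\CH_0(V)$. For small $U$, the composite $Z_0(U)\to\CH_0(V)\to A$ is the natural map.
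\end{proof}

Using a Veronese embedding, we realize $V$ as an intersection of quadrics in $\bbP^N_k$, with homogeneous coordinates $x_0,\dots,x_N$ and $x_0\ne0$ generically on $V$. Let $a=(a_0,\dots,a_N)$ and $b=(b_0,\dots,b_N)$ be indeterminates. We write $a\cdot\xi=\sum a_j\xi_j$ and $\xi\cdot da=\sum\xi_jda_j$. For a $0$-cycle $z=\sum n_x[x]$ on $V\cap\{x_0\ne0\}$, normalize $x_0=1$ and consider the Chow form
\[
R=\prod_xN_{k(x)(a)/k(a)}(a\cdot x)^{n_x}\in k(a)^\times.
\]

\begin{prop}\label{prop:Gauss}
Assume that $k$ is infinite. Suppose that there is a form $\sigma=\sum_{j,l}\sigma_{jl}\,da_j\wedge db_l$ over $k(a,b)$ satisfying the following conditions.
\begin{enumerate}
\item[(S1)] $\sum Q_{jl}\sigma_{jl}=0$ for every matrix $Q$ over $k$ such that $\sum Q_{jl}x_jx_l$ vanishes on $V$. In particular, $(\sigma_{jl})$ is symmetric.
\item[(S2)] $\sum_ja_j\sigma_{jl}=0$ for all $l$, and $\sum_lb_l\sigma_{jl}=R^{-1}\partial R/\partial a_j$ for all $j$.
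\item[(S3)] $\sigma$ is closed and fixed by the Cartier operator.
\end{enumerate}
Then $z=0$ in $\CH_0(V)/p$.
\end{prop}

\begin{proof}
\emph{Step 1.} We construct finite extensions $E_m/k(a)$, elements $g_m\in E_m^\times$ and points $\xi_m\in V(E_m)$ such that
\begin{equation}\label{eq:norm}
R\equiv\prod_mN_{E_m/k(a)}(g_m)\ \bmod k(a)^{\times p},\quad a\cdot\xi_m=0,\quad\xi_m\cdot da\in E_m\dlog g_m.
\end{equation}

By (S3), $\sigma=\dlog\kappa$ for some $\kappa\in K_2^{\rm M}(k(a,b))$. Regard $b$ as affine coordinates on $\bbP^{N+1}_{k(a)}$. For a prime divisor $Z$ with uniformizer $\pi$, write $\kappa=\{\pi,\tilde g\}+\kappa'$, where $\tilde g$ is a unit at $Z$ and $\kappa'$ is a sum of symbols of units. Let $g_Z$ be the reduction of $\tilde g$.

Let $Z$ be the hyperplane at infinity. Contract $\sigma$ with $\sum b_l\,\partial/\partial b_l$ and restrict the result to $Z$. By (S2), we get $\dlog g_Z=\dlog R$. So $g_Z\equiv R$ modulo $p$-th powers.

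Let $Z$ be any other prime divisor such that $g_Z$ is not a $p$-th power. Consider the $k(Z)$-vector space with basis $da_j,db_l$. Its quotient by the nonzero vector $d\pi$ is $\Omega^1_{k(Z)}$. In its exterior square we have
\[
\sum_{j,l}(\pi\sigma_{jl})|_Z\,da_j\wedge db_l=d\pi\wedge\dlog\tilde g\ne0.
\]
The right-hand side is decomposable, so the matrix $(\pi\sigma_{jl})|_Z$ has rank one. Being symmetric, it has the form $(c\xi_j\xi_l)$ with $c\ne0$ and $\xi\ne0$. By (S1), $\xi$ is a point of $V$. By (S2), $a\cdot\xi=0$. Finally, $\xi\cdot da$ lies in the plane spanned by $d\pi$ and $\dlog\tilde g$. So its image in $\Omega^1_{k(Z)}$ is a multiple of $\dlog g_Z$.

All these relations hold on dense open subsets of the finitely many divisors $Z$ involved in $\kappa$. A general line in $\bbP^{N+1}_{k(a)}$ meets those divisors only in these open subsets, and avoids their singular points and mutual intersections. At a point of $Z$, the tame symbol of the restriction of $\kappa$ to the line is the value of $g_Z$ raised to the intersection multiplicity. Weil reciprocity on the line now gives (\ref{eq:norm}), after discarding the factors which are $p$-th powers.

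\emph{Step 2.} Regard $a$ as affine coordinates on $\bbP=\bbP^{N+1}_k$. Let $\phi\colon B\to\bbP$ be the normalization in $\prod E_m$. The $g_m$ and $\xi_m$ give a rational function $g$ on $B$ and a rational map $\xi\colon B\dashrightarrow V$. For a prime divisor $Z=\{R_Z=0\}$ of $\A^{N+1}_k$, let $\gamma_Z=(\partial R_Z/\partial a_j)_j\colon Z\dashrightarrow\bbP^N$ be its Gauss map.

Let $w\subset B$ be a prime divisor with $p\nmid\mathrm{ord}_w(g)$, and put $Z=\phi(w)$. We claim that if $k(w)/k(Z)$ is separable, then $Z$ is not the hyperplane at infinity and $\xi|_w=\gamma_Z\circ\phi$.

Scale $\xi$ to be regular and nonzero at $w$. Put $a'=a/a_0$ if $Z$ is at infinity, and $a'=a$ otherwise. By (\ref{eq:norm}), $\xi\cdot da'=c\dlog g$ for some rational function $c$. The left-hand side is regular at $w$, while $\dlog g$ has a logarithmic pole. So $c$ vanishes along $w$, and $\xi\cdot da'$ restricts to zero in $\Omega^1_{k(w)}=k(w)\otimes_{k(Z)}\Omega^1_{k(Z)}$. If $Z$ is at infinity, this forces $\xi_1=\dots=\xi_N=0$ on $w$. Then $a'\cdot\xi=0$ gives $\xi_0=0$, which is impossible. Otherwise, the only linear relation among the $da_j$ on $Z$ is $dR_Z=0$. This proves the claim.

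Choose a general line $\ell\subset\bbP$. Over a neighborhood of $\ell$, the scheme $B$ is regular, $\phi$ is flat and $\xi$ is a morphism. Restricting $g$ to the proper curve $\phi^{-1}(\ell)$ gives (cf.\ \cite[Lemma 1.7.2]{Ful})
\begin{equation}\label{eq:relation}
\sum_w\mathrm{ord}_w(g)\,\xi_*[w\times_{\bbP}\ell]=0\quad\text{in }\CH_0(V).
\end{equation}
Suppose that $k(w)/k(Z)$ is inseparable. Over a dense open subset of $Z$, which we may assume contains $Z\cap\ell$, the map $w\to Z$ is a finite flat radicial map of degree divisible by $p$, followed by a finite \'etale map. The residue fields of closed points are perfect, so the cycle $[w\times_{\bbP}\ell]$ is divisible by $p$.

By this and the claim, (\ref{eq:relation}) reads modulo $p$ as
\[
\sum_Z\Bigl(\sum_{w\mid Z}\mathrm{ord}_w(g)[k(w):k(Z)]\Bigr)\gamma_{Z*}[Z\cap\ell]=0.
\]
Here $Z$ runs over the prime divisors of $\A^{N+1}_k$ whose Gauss map lands in $V$. By (\ref{eq:norm}), the inner sum is congruent to $\mathrm{ord}_Z(R)$. On $\A^{N+1}_k$, the divisor of $R$ is $\sum n_xZ_x$, where $Z_x$ is the birational image of the hyperplane $\{a\cdot x=0\}\subset\A^{N+1}_{k(x)}$. The Gauss map of $Z_x$ has image $x$, and $\gamma_{Z_x*}[Z_x\cap\ell]=[x]$. Hence $z=0$ in $\CH_0(V)/p$.
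\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:detect}]
If $k$ is finite, replace it by an infinite union of prime-to-$p$ extensions. By a transfer argument, $z$ is still not divisible by $p$. Choose $V$ and $U$ as in Proposition \ref{prop:model}, with $U$ mapping into $\{x_0\ne0\}$, and represent $z$ by a cycle on $U$. Its image is nonzero in $\CH_0(V)/p$. By Proposition \ref{prop:Gauss}, no form over $K=k(a,b)$ satisfies (S1)--(S3).

These conditions form a system of additive equations. Indeed, let $t=(a,b)$, and introduce unknowns $W_{jlI}$ by
\[
a_jb_l\sigma_{jl}=\sum_It^IW_{jlI}^p.
\]
Then (S1), (S2) and the condition $d\sigma=0$ are $K$-linear equations in the $W_{jlI}^p$. A closed $\sigma$ is fixed by the Cartier operator if and only if $a_jb_l\sigma_{jl}=W_{jl0}$ for all $j,l$. All equations are homogeneous except those in the second half of (S2).

Regard $x_0=1,x_1,\dots,x_N$ as elements of $k(X)^p$. Put $f=a\cdot x$ and $g=b\cdot x$ in $K(X)$. Since $dx_j=0$, we have
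\[
\dlog f\wedge\dlog g=\sum_{j,l}\frac{x_jx_l}{fg}\,da_j\wedge db_l.
\]
The coefficients lie in $K(X)^p(t)$, so they define a vector $(W_{jlI})$ over $K(X)$. This vector satisfies the equations (S1) and (S3). At it, the left-hand sides in (S2) take the values $x_l/g$ and $x_j/f$.

We apply Proposition \ref{prop:detect} to the system. It gives an extension $L/K$, a $p$-independent family $t_1,\dots,t_e$ containing $a$ and $b$, and elements $\mu_j,\mu'_l\in L$, such that
\begin{align}
\Bigl[\sum_j\mu_j\frac{x_j}{f},t_1,\dots,t_e\Bigr\}&=\Bigl[\sum_l\mu'_l\frac{x_l}{g},t_1,\dots,t_e\Bigr\}&&\text{over }L(X),\label{eq:equal}\\
\Bigl[\sum_j\frac{\mu_j}{R}\frac{\partial R}{\partial a_j},t_1,\dots,t_e\Bigr\}&\ne0&&\text{over }L.\label{eq:nonzero}
\end{align}
Put $\Theta=\dlog t_1\wedge\dots\wedge\dlog t_e$. Choose $\theta,\theta'\in\Omega_L^{e-1}$ with $\theta\wedge da_j=\mu_j\Theta$ and $\theta'\wedge db_l=\mu_l'\Theta$ for all $j,l$. Let $s,s'\in H^{e,e-1}(L)$ be their classes. Then (\ref{eq:equal}) says that
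\[
\alpha:=[s,f\}=[s',g\}\quad\text{in }H^{e+1,e}(L(X)).
\]
Since $s$ is constant, $\alpha$ lies in $U_0$ for every divisorial valuation of $L(X)/L$, so it is tame.

We check that $\alpha$ is unramified on $X_L$. The rational map $X\dashrightarrow\bbP^N$ is a morphism outside a subset of codimension at least two. On its domain, the generic hyperplanes $a\cdot x=0$ and $b\cdot x=0$ cut out a subset of codimension at least two. At a prime divisor of $X_L$, choose $x_j$ of least valuation. Then one of $f/x_j$ and $g/x_j$ is a unit. As $x_j$ is a $p$-th power, one of the two expressions for $\alpha$ comes from the local ring.

Finally, the projection formula gives $\langle z_L,\alpha\rangle=[s,R\}$, which is nonzero by (\ref{eq:nonzero}).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:converse}]
Assume (a). The case $K=k$ provides a cycle $z_0$ as in \S\ref{sec:pairing}. The equality $\eta=z_0$ holds in $H_0^S/p$ over the perfect closure of $k(X)$. Hence it holds over $k(X^{(1/q)})$ for some $q$, and so over $L(X^{(1/q)})$ for every $L$. Now (\ref{eq:generic}), applied to $X_L$, gives (b), with $q$ independent of $L$, $i$ and the class.

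Assume (b). Let $K\supset k$ be perfect, and let $z$ be a $0$-cycle on $X_K$ of degree divisible by $p$. Let $L\supset K$ and $\alpha\in H^{i+1,i}_{\tame,\ur}(X_L/L)$. Choose $q$ such that $\alpha$ becomes a constant $c$ on $(X^{(1/q)})_L$. The closed points of $X_K$ have perfect residue fields, so they lift to $(X^{(1/q)})_K$ with the same residue fields. Thus $\alpha$ takes the value $c$ at every point of $z_L$, and $\langle z_L,\alpha\rangle=\deg(z)\,c=0$. By Theorem \ref{thm:detect}, $z$ is divisible by $p$ in $H_0^S(X_K)$. So (\ref{eq:deg}) is injective, and it is bijective by Remark \ref{rem:inj}.

The last assertion of the theorem follows from Theorem \ref{thm:tame}.
\end{proof}

\end{document}
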